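# Sign structure and exact results for the $n$-partite information in holographic QCD phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the holographic $n$-partite information $I^{[n]}$ of $n$ strips with equal lengths $\ell$ and equal separations $x$, for arbitrary $n$. Numerical work at low $n$ and a widely used small-separation formula have suggested the rule $(-1)^nI^{[n]}\geq0$. We prove this rule for $n\leq4$, and we find the necessary and sufficient condition on $(\ell,x)$ for it to hold for all $n$. Where it holds we give every $I^{[n]}$ in closed form, and elsewhere we locate its first violation to within one unit of $n$. The classification covers conformal and confining vacua, and the deconfined phase of an Einstein-Maxwell-dilaton model of QCD at any temperature and chemical potential. In the confined phase we also obtain all $I^{[n]}$ exactly for $2\ell+x\geq\ell_c$, where $\ell_c$ is the critical strip length. Despite confinement, $I^{[n]}$ does not decay with $n$ on an infinite family of curves in the phase diagram, and for adjacent strips it can grow as $2^{n/2}$.

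## 1 Introduction

In the gauge/gravity duality [1], the Ryu-Takayanagi (RT) prescription [2] turns the entanglement entropy of a strongly coupled theory into a minimal area problem. In confining backgrounds, the connected surface of a strip gives way to a disconnected one at a critical length $\ell_c$ [3, 4]. The same transition occurs in the bottom-up Einstein-Maxwell-dilaton (EMD) model of QCD developed in [5, 6].

Several subsystems give access to cutoff independent quantities. For strips $A_1,\dots,A_n$, let $S(J)$ be the entropy of the union of the strips labelled by $J\subseteq\{1,\dots,n\}$. The $n$-partite information [7] and its signed version are

$$
I^{[n]}=\sum_{J}(-1)^{|J|+1}S(J),\qquad K_n=(-1)^nI^{[n]} . \tag{1.1}
$$

For $n=2$ this is the mutual information. Throughout, the strips have length $\ell$ and neighbouring strips are separated by $x$.

Ben-Ami, Carmi and Sonnenschein [8] showed that only four surfaces compete for the union of all $n$ strips. Mahapatra [9] worked out the resulting phase diagram in the EMD model and computed $I^{[n]}$ numerically for $n\leq4$. In every phase the results obeyed the *sign rule* $K_n\geq0$.

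For general regions the sign rule is a theorem at $n=3$ and is false beyond it [7, 10]. For equal and equally spaced strips its status has been unclear. Alishahiha, Mohammadi Mozaffar and Tanhayi [11] argued that for $x\ll\ell$

$$
K_n=2s_{n-1}-s_n-s_{n-2}, \tag{1.2}
$$

where $s_k$ is the entropy of a single strip of length $k\ell+(k-1)x$. This is non-negative by concavity, and on this basis Ju, Lai, Sun and Wang [12] reported the sign rule as confirmed for equal strips. Mirabi, Tanhayi and Vazirian [13] found $I^{[4]}\geq0$ numerically and expected it to hold in general, but noticed that $I^{[5]}$ seems to take either sign in AdS$_4$. More recent work has concentrated on configurations tuned to maximise $K_n$ [14], or on those where only the full union has a connected entanglement wedge [15].

The difficulty at large $n$ is that almost all terms in eq. (1.1) omit some strips. The remaining strips are not equally spaced, so the classification of [8] does not apply, and their minimal surface can bridge an omitted strip. In this work we control these surfaces analytically and obtain three results.

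First, we determine exactly where the sign rule holds for all $n$, and where it fails we locate the first violation (Theorem 1). In a confining vacuum it fails for some $n$ if and only if $x<\ell$ and $\ell+2x<\ell_c$. In a conformal vacuum it fails for every $x<\ell$. Eq. (1.2) itself breaks down as $x\to0$, at $n=5$ in $d\geq3$ boundary dimensions and at $n=7$ in $d=2$. The inequality $I^{[4]}\geq0$ observed in [9, 13] always holds.

Second, we solve the confined phase for all $n$ throughout $2\ell+x\geq\ell_c$ (Theorems 1 and 2). The solution contains infinitely many curves on which $I^{[n]}$ does not decay with $n$.

Third, we solve the case of adjacent strips for all $\ell\geq\ell_c/3$, and find that $I^{[n]}$ grows exponentially for $\ell_c/3\leq\ell<\ell_c/2$ (Theorem 3).

Section 2 reviews the model and the properties of the entropy that we need. Section 3 derives the phase diagram of $I^{[n]}$ in a general background. Sections 4 and 5 treat the two scale factors of the EMD model, and section 6 concludes.

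## 2 Holographic set up

### 2.1 The background and one strip

The EMD solution of [5, 6, 9] can be written as

$$
ds^2=L^2e^{2Q(z)}\Big(-g\,dt^2+\frac{dz^2}{g}+d\vec y^{\,2}\Big),\qquad Q=P(z)-\ln z,\qquad W=e^{3Q},
$$

$$
\phi'^2=6(Q'^2-Q''),\qquad g'=-\frac{q(z)}{W},\qquad q(z)=q_1+q_2e^{-cz^2}. \tag{2.1}
$$

Here $P(z)$ is the scale factor, $c=1.16\ \text{GeV}^2$, and $q_2\geq0$ is proportional to the square of the chemical potential $\mu$. A black hole has $g(z_h)=0$ and $q(z_h)=4\pi TW(z_h)>0$. Thermal-AdS has $g=1$. Since the dilaton is real, $e^{-Q}$ is convex. Hence $Q'<0$, and

$$
|Q'|e^{-Q}\ \text{ is non-decreasing in } z. \tag{2.2}
$$

As in [8, 9], we use the classical RT formula with surfaces that are translation invariant along the strips. We measure entropy per unit transverse area in units of $L^3/4G_5$, and drop the constant UV divergence, which cancels in $I^{[n]}$. A connected surface with turning point $z_*$ and $W_*=W(z_*)$ has

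$$
S_{con}=2\int_0^{z_*}\frac{W^2\,dz}{\sqrt{g\,(W^2-W_*^2)}},\qquad 
\ell=2\int_0^{z_*}\frac{W_*\,dz}{\sqrt{g\,(W^2-W_*^2)}},\qquad \frac{dS_{con}}{d\ell}=W_* . \tag{2.3}
$$

Let $s(\ell)$ be the entropy of one strip, minimised over connected and disconnected surfaces. Eq. (2.3) and strong subadditivity [16] give the following property in every background.

**(A)** $s(\ell)$ is non-decreasing and concave.

Its limiting slope $\sigma$ is the thermal entropy density, equal to $W(z_h)$ for a black hole and to zero for thermal-AdS. For some statements we need a second property.

**(C)** $\ell\,[s'(\ell)-\sigma]$ is non-increasing. Equivalently, $s(\ell)-\sigma\ell$ is a concave function of $\ln\ell$.

For $\sigma=0$ this is the monotonicity of the entropic $\mathcal C$-function of Casini and Huerta [17], which follows from strong subadditivity and boost invariance. See [18] for holographic flows and [19] for thermal versions of this function.

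We will verify (C) in the EMD model through the following criterion:

$$
\text{(C) holds if }\quad H(z)=\frac{(W-\sigma)^2}{Q'^2\,g}\quad\text{is non-increasing in } z. \tag{2.4}
$$

To see this, substitute $W=uW_*$ in eq. (2.3):

$$
(W_*-\sigma)\,\ell=\frac23\int_1^\infty\frac{du}{u\sqrt{u^2-1}}\;\frac{W_*-\sigma}{uW_*-\sigma}\;\sqrt{H}\,\Big|_{W=uW_*}.
$$

The last two factors are non-decreasing in $W_*$, so the left side is too. On the minimal branch $W_*=s'(\ell)$ is non-increasing in $\ell$ by (A), also across jumps between branches. Once the disconnected surface dominates, $s'-\sigma=0$. This proves (2.4).

### 2.2 Multiple strips

We write $(y)_+=\max(y,0)$ and

$$
p=\ell+x,\qquad L_k=kp-x,\qquad s_k=s(L_k),\qquad h_j=s(jp+x),\qquad \delta=s_1-h_0 . \tag{2.5}
$$

Thus $s_k$ is the area of an arc over $k$ consecutive strips, and $h_j$ is the area of an arc over a gap containing $j$ omitted strips.

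A set of labels consists of *blocks*, its maximal intervals of consecutive integers, separated by *holes*. Its *span* is the number of labels from its first to its last element, inclusive.

An RT surface for $J$ pairs the end points of the strips without crossings. It therefore defines a non-crossing partition of $J$ into *clusters*. A cluster $C$ of span $k$, with blocks of sizes $a_1,\dots,a_r$ and holes of sizes $j_1,\dots,j_{r-1}$, has one outer arc and one arc over each gap. Hence

$$
S(J)=\min_{\text{partitions}}\sum_CE(C),\qquad E(C)=s_k+\sum_{i=1}^r(a_i-1)h_0+\sum_{i=1}^{r-1}h_{j_i}. \tag{2.6}
$$

Disconnected surfaces are included, because in a confining background an arc longer than $\ell_c$ stands for two vertical sheets.

## 3 Phase diagram of the $n$-partite information

This section uses only eq. (2.6) and the stated properties of $s$, so it applies in any dimension.

For $\delta>0$, which implies $x<\ell$, define

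$$
t_0=h_0,\qquad t_k=\min(h_0+k\delta,\ s_k),\qquad d_k=t_k-t_{k-1}\qquad(k\geq1). \tag{3.1}
$$

The smaller of the areas of the fully separated and fully joined surfaces of a block of $k$ strips is then $(k-1)h_0+t_k$. By (A) the sequence $t_k$ is non-decreasing and concave, so $\delta=d_1\geq d_2\geq\dots\geq0$. We also define, for $a,b\geq1$,

$$
M(a,b)=(t_a+t_b-h_1-t_{a+b+1})_+,\qquad U_n=\sum_{a+b+1=n}M(a,b),\qquad n_0=\min\{n:U_n>0\}, \tag{3.2}
$$

with $n_0=\infty$ if every $U_n$ vanishes. We will see that $M(a,b)$ is the area saved by joining two blocks across one omitted strip.

Finally, let $x_*\leq\infty$ be the separation at which the mutual information of two half-spaces vanishes:

$$
\lim_{R\to\infty}\big[2s(R)-s(2R+w)-s(w)\big]>0\iff w<x_* . \tag{3.3}
$$

The bracket is non-decreasing in $R$. Its limit is either infinite or of the form $\text{const}-\sigma w-s(w)$, so $x_*$ is well defined.

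**Theorem 1.** *Assume* (A).

*(i) If $\delta\leq\sigma p$, then $I^{[n]}=0$ for all $n\geq2$.*

*(ii) If $\delta>\sigma p$, then $n_0\geq5$, and $n_0$ is finite if and only if $\ell+2x<x_*$. For $2\leq n<n_0$,*

$$
K_n=2t_{n-1}-t_n-t_{n-2}\ \geq0 . \tag{3.4}
$$

*(iii) Suppose that $\delta>\sigma p$ and $\ell+2x<x_*$, and that either* (C) *holds or $n_0\leq6$. Then*

$$
K_{n_0}=2t_{n_0-1}-t_{n_0}-t_{n_0-2}-U_{n_0}, \tag{3.5}
$$

*and at least one of $K_{n_0}$ and $K_{n_0+1}$ is strictly negative.*

Under (C), the $(\ell,x)$ plane therefore splits into three regions.

| Region | Condition | Behaviour |
|---|---|---|
| I | $s(\ell)-s(x)\leq\sigma p$ | all $I^{[n]}$ vanish |
| II | $s(\ell)-s(x)>\sigma p$ and $\ell+2x\geq x_*$ | eq. (3.4) and the sign rule hold for all $n$ |
| III | $s(\ell)-s(x)>\sigma p$ and $\ell+2x<x_*$ | the sign rule first fails at $n_0$ or $n_0+1$ |

In region II, eq. (3.4) telescopes to the sum rule $\sum_{n\geq2}K_n=\delta-\sigma p$.

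### 3.1 Orders below $n_0$

For (i), note that $s'\geq\sigma$. A cluster of $k$ strips thus has

$$
E\geq s_k+(k-1)h_0\geq s_1+(k-1)(\sigma p+h_0)\geq ks_1 .
$$

So $S(J)=|J|s_1$, and all $I^{[n]}$ with $n\geq2$ vanish.

From now on $\delta>\sigma p$. If $M(a,b)>0$ then $t_a>h_1\geq t_1$, so $a\geq2$, and likewise $b\geq2$. Hence $n_0\geq5$. By concavity, $M(a,b)$ is non-decreasing in each argument. Since $\delta>\sigma p$, we have $t_k=s_k$ for large $k$. Taking $a=b\to\infty$ and comparing with eq. (3.3) at $w=\ell+2x$ gives the criterion for $n_0<\infty$.

Let $S_0(J)=\sum_{\text{blocks}}[(a_i-1)h_0+t_{a_i}]$ be the area obtained by treating each block separately, and let $D=S_0-S\geq0$. If an interior label is missing from $J$, then $S_0$ is a sum of a left part and a right part. The alternating sum over the occupation of labels $1$ and $n$ then cancels. Only the four sets containing $\{2,\dots,n-1\}$ survive, and

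$$
K_n=d_{n-1}-d_n+\sum_J(-1)^{n-|J|}D(J). \tag{3.6}
$$

Call a cluster of span $k$ *bridging* if

$$
\Gamma(C)=S_0(C)-E(C)=\sum_it_{a_i}-\sum_ih_{j_i}-s_k
$$

is positive. Any other cluster can be broken into intervals at no cost, and this creates no crossings. So there is a minimising partition that consists of intervals and bridging clusters. If it contains only intervals, then $D(J)=0$. Indeed, $(k-1)h_0+t_k$ is concave and vanishes at $k=0$, so it is subadditive.

For $a+b+1<n_0$ and $j\geq1$ we have $t_a+t_b-h_j\leq t_{a+b+j}$. Applying this to successive blocks gives

$$
\sum_it_{a_i}-\sum_ih_{j_i}\leq t_k\qquad\text{for every set of span }k<n_0 . \tag{3.7}
$$

As $t_k\leq s_k$, no cluster of span less than $n_0$ is bridging. Eq. (3.6) now gives eq. (3.4), which proves (ii).

### 3.2 Orders $n_0$ and $n_0+1$

A cluster with blocks $a,b$ and one omitted strip has $(\Gamma)_+=M(a,b)$. This is immediate if $t_{a+b+1}=s_{a+b+1}$. Otherwise $t_a+t_b-h_1-t_{a+b+1}\leq h_0-h_1-\delta<0$, and both sides vanish. The main step is to exclude clusters that omit more strips.

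**Lemma.** *Let $n\in\{n_0,n_0+1\}$, $m=n-2$, $a=\lceil m/2\rceil$ and $b=\lfloor m/2\rfloor$. Assume that* (C) *holds or $n\leq7$, and that*

$$
t_a+t_b-h_1\leq t_m+d_m . \tag{3.8}
$$

*Then no cluster of span $n$ that omits two or more strips is bridging.*

*Proof.* Suppose first that the cluster has two blocks. Concavity and monotonicity give $\Gamma\leq t_a+t_b-h_2-s_n$.

- If $t_{m-1}=s_{m-1}$, then $d_m\leq s_m-s_{m-1}\leq h_2-h_1$, because $L_{m-1}\geq L_2\geq p+x$. Eq. (3.8) then gives $\Gamma\leq t_m-s_n\leq0$.
- Otherwise $t_{m-1}=h_0+(m-1)\delta$, and $\Gamma\leq2h_0+m\delta-h_2-s_n=(t_{m-1}-s_n)+(s_1-h_2)\leq0$.

Now suppose that there are $r\geq3$ blocks. The first $r-2$ of them have span at most $n-4<n_0$, so eq. (3.7) lets us replace them by one block. Enlarging a block if necessary, we obtain

$$
\Gamma\leq t_{a_1}+t_{a_2}+t_{a_3}-2h_1-s_n,\qquad a_1+a_2+a_3=m . \tag{3.9}
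$$

There are three cases.

*Some $a_i$ equals 1.* We use $t_1\leq h_1$ and apply eq. (3.7), with span $m<n_0$, to the other two blocks. This gives $\Gamma\leq t_m-s_n\leq0$. This case always applies when $n\leq7$, so we may now assume $m\geq6$ and (C).

*$t_b=h_0+b\delta$.* Then $t_a+t_b\geq2h_0+(m-1)\delta+d_m$, so eq. (3.8) implies $2h_0+(m-1)\delta-h_1\leq s_n$. Therefore

$$
\Gamma\leq3h_0+m\delta-2h_1-s_n\leq s_1-h_1\leq0 .
$$

*$t_b=s_b<h_0+b\delta$.* The sequence $h_0+k\delta-s_k$ is convex and vanishes at $k=1$, so $t_k=s_k$ for all $k\geq b$. Eliminating $h_1$ between eqs. (3.8) and (3.9) gives

$$
\Gamma\leq s_{a_1}+s_{a_2}+s_{a_3}-2s_a-2s_b+4s_m-2s_{m-1}-s_{m+2}.
$$

A term in $s$ that is linear in the length cancels on the right side. We may thus replace $s$ by $\hat s(\ell)=s(\ell)-\sigma\ell$, which is non-decreasing and concave in $\ln\ell$.

On the graph of $\hat s$ against $\ln\ell$, draw the line through the points at $L_b$ and $L_a$, or a supporting line if $a=b$. Let $\kappa\geq0$ be its slope. No $L_k$ lies strictly between $L_b$ and $L_a$, so every $\hat s_k$ lies on or below this line. Moreover $\hat s_m-\hat s_{m-1}\leq\kappa\ln(L_m/L_{m-1})$ and $\hat s_{m+2}\geq\hat s_m$. Hence

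$$
\Gamma\leq\kappa\,\ln\left[\frac{L_{a_1}L_{a_2}L_{a_3}L_m}{(L_aL_b)^2}\Big(\frac{L_m}{L_{m-1}}\Big)^2\right].
$$

Choose units with $p=1$, so that $x<1/2$ and $\bar m=m-2x>5$. Then

$$
L_{a_1}L_{a_2}L_{a_3}L_m\leq\frac{(\bar m-x)^3(\bar m+x)}{27}\leq\frac{\bar m^4}{27},\qquad 
L_aL_b\geq\frac{\bar m^2-1}{4}\geq\frac{6\bar m^2}{25},\qquad \frac{L_m}{L_{m-1}}\leq\frac{11}{9}.
$$

The argument of the logarithm is at most $75625/78732<1$, so $\Gamma\leq0$. $\square$

We can now prove (iii). Take $n=n_0$ first. Eq. (3.8) holds, because $U_{n_0-1}=0$ and $t_{m+1}\leq t_m+d_m$. So every bridging cluster has span $n_0$ and omits exactly one strip.

Such a cluster is never needed when $J$ is an interval. The omitted strip would be a cluster of its own, and absorbing it changes the area by $2h_0-h_1-s_1\leq0$. Therefore $D(J)=M(a,b)$ when $J$ consists of blocks $a,b$ with one omitted strip between them, and $D(J)=0$ for every other $J$. Eq. (3.6) gives eq. (3.5).

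If $K_{n_0}<0$ we are done. Otherwise $U_{n_0}\leq d_{n_0-1}-d_{n_0}$, which implies eq. (3.8) for $n=n_0+1$. Every bridging cluster in $\{1,\dots,n_0+1\}$ then has at least $n_0-1$ elements and a single hole of size one. A partition contains at most one of them. The sets $J$ contribute to eq. (3.6) as follows.

- The full set has $D=0$, by the absorption argument above.
- The sets missing one label have $\sum D\geq U_{n_0+1}$.
- A set missing two labels has $D>0$ only if it is itself a bridging cluster of span $n_0$. These sets have $\sum D=2U_{n_0}$.
- Smaller sets have $D=0$.

Combining this with eq. (3.5), we find

$$
K_{n_0}+K_{n_0+1}\leq d_{n_0-1}-d_{n_0+1}-(U_{n_0+1}-U_{n_0}). \tag{3.10}
$$

Each positive term $M(a,b)$ of $U_{n_0}$ gives a term of $U_{n_0+1}$,

$$
M(a+1,b)=M(a,b)+d_{a+1}-d_{n_0+1}\geq M(a,b)+d_{n_0-1}-d_{n_0+1}.
$$

The positive term with the smallest $a$ gives one further term, $M(a,b+1)>0$. The right side of eq. (3.10) is therefore strictly negative, so $K_{n_0+1}<0$. This completes the proof of Theorem 1.

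### 3.3 Low orders and the conformal limit

Since $n_0\geq5$, property (A) alone implies $I^{[4]}\geq0$. It also implies that, outside region I,

$$
I^{[5]}=t_3-2t_4+t_5+(2t_2-h_1-t_5)_+ . \tag{3.11}
$$

The last term is missing from eq. (1.2). It comes from the surface that joins $A_1\cup A_2$ to $A_4\cup A_5$.

In a conformal vacuum (C) holds, $\sigma=0$ and $x_*=\infty$. Region II is empty, and the sign rule fails at some $n$ for every $x<\ell$. For $d\geq3$ we have $s=-\kappa_d\,\ell^{2-d}$ with $\kappa_d>0$. As $x\to0$ we get $n_0=5$ and

$$
I^{[5]}\to\kappa_d\,\ell^{2-d}\,\big(1-2\cdot2^{2-d}-3^{2-d}+2\cdot4^{2-d}\big)>0 .
$$

The bracket equals $1/6$ for $d=3$, in line with the observation in [13], and $37/72$ for $d=4$.

For $d=2$ we have $s=\kappa_2\ln\ell$ and $n_0=7$ at small $x$. Eq. (3.5) gives

$$
I^{[7]}\to\kappa_2\Big(\ln\frac97+2\ln\frac87-\ln\frac{36}{35}\Big)=\kappa_2\ln\frac{80}{49}>0 .
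$$

## 4 Case I: the confined/deconfined phases

The first scale factor of the model is $P_1(z)=-cz^2/8$. Thermal-AdS is then dual to the confined phase, and the large black hole is dual to the deconfined phase [5].

### 4.1 With thermal-AdS background: the phase diagram

Here $s(\ell)$ increases strictly up to $\ell_c$ and equals the constant $s_\infty=S_{discon}$ beyond it. The value found in [9] is $\ell_c\simeq0.96\ \text{GeV}^{-1}$. Property (C) follows from eqs. (2.2) and (2.4), since $H=e^{4Q}/(Q'e^{-Q})^2$. Sections 4.1–4.3 use only (A), (C) and saturation at $\ell_c$, so they also apply to other confining vacua.

Eq. (3.3) gives $x_*=\ell_c$. Region I is $x\geq\min(\ell,\ell_c)$, and the sign rule fails for some $n$ exactly in the triangle

$$
x<\ell,\qquad \ell+2x<\ell_c . \tag{4.1}
$$

The side $\ell+2x=\ell_c$ does not appear in the phase diagrams of [8, 9], because it concerns only unions that omit a strip. Outside the triangle, Theorem 1 gives every $I^{[n]}$.

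### 4.2 With thermal-AdS background: separated strips

The line $2\ell+x=\ell_c$ cuts the triangle (4.1) in half. We now solve the half

$$
\ell+2x<\ell_c\leq2\ell+x . \tag{4.2}
$$

Define the positive numbers $\beta=s_\infty-s_1$, $\gamma=s_\infty-h_1$ and $\eta=\beta-\gamma$. Note that $\gamma=s(2\ell+x)-s(\ell+2x)$. The interval $[\ell+2x,2\ell+x]$ lies to the right of $[x,\ell]$, and $\ln\frac{2\ell+x}{\ell+2x}\leq\frac13\ln\frac\ell x$. Property (C) therefore gives

$$
\gamma\leq\delta/3 . \tag{4.3}
$$

Let $\tau(v)\leq\infty$ be the smallest integer $k\geq0$ for which $(v+k\eta)\bmod\delta\ \geq\gamma$.

**Theorem 2.** *In the region (4.2), $I^{[2]}=(\delta-\beta)_+$ and*

$$
\sum_{n\geq3}K_n\,\zeta^n=\int_0^{\min(\beta,\delta)}dv\ \sum_{k=0}^{\tau(v)}(-1)^k\,\zeta^{\,3+2k+\lfloor(\beta-v)/\delta\rfloor+\lfloor(v+k\eta)/\delta\rfloor}. \tag{4.4}
$$

The proof takes second differences of a minimal pairing with respect to its two ends, a device used for concave matching problems in [20]. The optimisation it leads to is known in probability as the upward truncated variation of a path [21]. We derive everything that we need.

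*Proof.* In the region (4.2), $s_k=h_k=s_\infty$ for $k\geq2$. Splitting a cluster at a hole of size at least two therefore does not increase the area. After these splittings, a nested cluster is a single strip in a hole of size one, and it can be absorbed. So we may assume that each cluster consists of successive elements of $J$.

Assign a step $w_i$ to the interval between the $i$-th and $(i+1)$-th elements of $J$. It equals $\delta$, $-\eta$ or $-\beta$ when zero, one or more strips are omitted there. A cluster running from element $i$ to element $k>i$ saves an area $w_i+\dots+w_{k-1}-\beta$ relative to separate strips.

Let $\mathcal T(J)=|J|s_1-S(J)$, and let $\mathcal T_k$ be its value on the first $k$ elements. Set

$$
u_k=\max_{1\leq i\leq k}\,(\mathcal T_{i-1}+w_i+\dots+w_{k-1})-\mathcal T_k .
$$

Conditioning on the last cluster gives

$$
\mathcal T_{k+1}-\mathcal T_k=(u_k+w_k-\beta)_+,\qquad u_{k+1}=\min\{\beta,(u_k+w_k)_+\},\qquad u_1=0 . \tag{4.5}
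$$

This yields $I^{[2]}$. For $n\geq3$ we group the terms of eq. (1.1) as

$$
K_n=\sum_{J\ni1,n}(-1)^{n-|J|}\big[\mathcal T(J)-\mathcal T(J\setminus\{n\})-\mathcal T(J\setminus\{1\})+\mathcal T(J\setminus\{1,n\})\big].
$$

The set $J=\{1,n\}$ contributes zero. For any other $J$, let $f(u)$ be the last increment in eq. (4.5) when the recursion is started from $u_2=u$. The bracket equals

$$
f(u_2)-f(0)=\int_0^{u_2}f'(u)\,du,
$$

where $u_2=\min(\beta,\delta)$ if $w_1=\delta$, and $u_2=0$ otherwise. We have $f'(u)=1$ if the walk $u,\ u+w_2,\ u+w_2+w_3,\dots$ stays in $(0,\beta)$ until its last step and then ends above $\beta$. Otherwise $f'(u)=0$, apart from finitely many values of $u$.

It remains to list these walks at fixed $u$. A step $-\beta$ is never allowed. A step $-\eta$ is allowed only within a distance $\gamma<\delta$ of the top $\beta$. So the walk must climb until its distance from the top is $v=(\beta-u)\bmod\delta$, which takes $\lfloor(\beta-v)/\delta\rfloor$ steps. The map $u\mapsto v$ preserves length on $(0,\min(\beta,\delta))$.

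From there the walk either exits in one step or, if $v<\gamma$, steps down and climbs back to the distance $(v+\eta)\bmod\delta$. Hence there is exactly one walk with $k$ down steps for each $0\leq k\leq\tau(v)$. Including $w_1$ and the exit, it has $2+\lfloor(\beta-v)/\delta\rfloor+\lfloor(v+k\eta)/\delta\rfloor$ up steps. An up step advances the label by one. A down step advances it by two and contributes a factor $-1$. This gives eq. (4.4). $\square$

For each $v$ the exponents in eq. (4.4) are distinct, so $|I^{[n]}|\leq\min(\beta,\delta)$ for $n\geq3$. Three further consequences follow.

*Close strips.* For $\delta\geq\beta$ both integer parts vanish, and for $k\geq0$

$$
I^{[2k+3]}=(-1)^{k+1}(\beta-k\eta)_+,\qquad I^{[2k+4]}=0 . \tag{4.6}
$$

The case $k=0$ is the expression $I^{[3]}=S_{con}(\ell)-S_{discon}$ found in [9] for $x=0.1$ and $0.43\leq\ell\leq\ell_c$, in units of $\text{GeV}^{-1}$. On the part $\ell<\ell_c-2x$ of that same segment, $I^{[5]}=\gamma$ is positive.

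*Resonances.* Suppose that $\eta=r\delta$ for an integer $r\geq1$, that is,

$$
r\,s(x)+s(\ell+2x)=(r+1)\,s(\ell). \tag{4.7}
$$

Then $\tau=\infty$ for $v<\gamma$ and $\tau=0$ for $v>\gamma$. The only non-zero values of $I^{[n]}$ are

$$
I^{[r+2]}=(-1)^r(\delta-\gamma),\qquad I^{[1+j(r+2)]}=(-1)^{j(r+1)}\,\gamma\qquad(j=1,2,\dots). \tag{4.8}
$$

For example, $r=1$ gives $I^{[4]}=I^{[7]}=I^{[10]}=\dots=\gamma$. Every $r$ occurs, since $\eta/\delta$ runs continuously from $0$ to $\infty$ along any path in (4.2) from the edge $x=0$ to the corner $\ell=x=\ell_c/3$.

Eq. (4.7) says that a periodic array of $r+1$ strips followed by one omitted strip has the same area per period whether it is joined or separated. Degenerate RT surfaces play a related role in the upper bounds of [14].

*Away from the resonances.* Let $\epsilon\in(0,\delta/2]$ be the distance from $\eta$ to the nearest multiple of $\delta$. Modulo $\delta$, the point $v+k\eta$ moves steadily in steps of size $\epsilon$. By eq. (4.3) it cannot jump over $[\gamma,\delta)$, so $\tau\leq1+\gamma/\epsilon$. Therefore

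$$
I^{[n]}=0\qquad\text{for}\quad n>3+\frac\beta\delta+\Big(2+\frac\eta\delta\Big)\Big(1+\frac\gamma\epsilon\Big).
$$

Within (4.2), infinitely many $I^{[n]}$ are thus non-zero exactly on the curves (4.7).

### 4.3 With thermal-AdS background: adjacent strips

For $n\geq3$ the limit $x\to0$ of $I^{[n]}$ is finite. In this limit we can enter the other half of the triangle. Let $\beta_k=s_\infty-s(k\ell)$.

**Theorem 3.** *For $\ell\geq\ell_c/3$ and every $k\geq0$, the limit $x\to0$ gives*

$$
I^{[2k+3]}=(-1)^{k+1}(\beta_1-2\beta_2),\qquad I^{[2k+4]}=(-2)^k\,\beta_2 . \tag{4.9}
$$

Since $\beta_2>0$ for $\ell<\ell_c/2$, the point $\ell=\ell_c/2$ separates bounded from exponentially growing $n$-partite information. Eq. (1.2) would instead give zero for all $n\geq5$.

*Proof.* As $x\to0$ we have $h_0\to-\infty$, so the minimal surface contains an arc over every gap inside a block. Then $S(J)$ is $h_0$ times the number of these gaps, plus $s_\infty$ times the number of blocks, minus a gain $G(J)$ from pairing the ends of the blocks. Both numbers are quadratic in the occupation numbers of the labels, so they drop out for $n\geq3$:

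$$
K_n=\sum_J(-1)^{n-|J|}G(J).
$$

Call blocks and holes *runs*. We have $\beta_k=0$ for $k\geq3$, so only arcs over a single run gain anything. If the successive runs have sizes $r_1,r_2,\dots$, then $G$ is the largest value of $\sum\beta_{r_i}$ over sets of pairwise non-neighbouring runs.

By telescoping, $G$ is the sum over all strings $r_1\dots r_m$ of successive runs of

$$
e(r_1\dots r_m)=G(r_1\dots r_m)-G(r_1\dots r_{m-1})-G(r_2\dots r_m)+G(r_2\dots r_{m-1}),
$$

with $e(r_1)=\beta_{r_1}$. The increments $u_j=G(r_1\dots r_j)-G(r_1\dots r_{j-1})$ obey $u_j=(\beta_{r_j}-u_{j-1})_+$. Dropping the first run changes the initial value from $u_1=\beta_{r_1}$ to $u_1=0$. Hence $(-1)^{m-1}e$ is the length of the set of $u_1\in(0,\beta_{r_1})$ for which all $u_j$ are positive.

Concavity gives $\beta_1\geq2\beta_2$. A run of size one reflects the interval $(0,\beta_1)$. A run of size two reflects $(0,\beta_2)$ and sends everything else to zero. Therefore $(-1)^{m-1}e$ equals

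- $\beta_1$, if all runs have size one;
- $\beta_2$, if all sizes are one or two, at least one is two, and successive twos are separated by an even number of ones;
- zero in every other case.

An occurrence of a string fixes the occupation of its labels and of one flanking label on each side. It survives the alternating sum only if this fixes all of $1,\dots,n$. Give an occupied label the weight $\zeta$ and an empty label the weight $-\zeta$. Include a factor $-1$ for each run, and one overall factor $-1$.

A unit block then has weight $-\zeta$, a unit hole has weight $\zeta$, and a run of size two has weight $-\zeta^2$. The flank of a hole has weight $\zeta$. The flank of a block has weight $1-\zeta$, because it either lies outside $\{1,\dots,n\}$ or is an empty label.

Let $\Lambda_B$ and $\Lambda_H$ be the total weights of any number of unit runs followed by a flank, attached to one side of a block or of a hole respectively. They obey $\Lambda_B=1-\zeta+\zeta\Lambda_H$ and $\Lambda_H=\zeta-\zeta\Lambda_B$, so

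$$
\Lambda_B=1-\frac{\zeta}{1+\zeta^2},\qquad \Lambda_H=\rho\equiv\frac{\zeta^2}{1+\zeta^2}.
$$

The strings of unit runs, sorted by their last run, sum to

$$
F_1=\zeta(1-\zeta)\Lambda_B-\zeta^2\Lambda_H=\zeta-2\zeta^2+\frac{\zeta^3}{1+\zeta^2}.
$$

In the remaining strings, the runs of size two are alternately blocks and holes. Each of them after the first, together with the pairs of unit runs before it, has weight $-\rho$. Summing over their number gives

$$
F_2=\zeta^2\,\frac{\Lambda_B^2+\Lambda_H^2-2\rho\Lambda_B\Lambda_H}{1-\rho^2}=\zeta^2-\frac{2\zeta^3}{1+\zeta^2}+\frac{\zeta^4}{1+2\zeta^2}.
$$

For $n\geq3$, $K_n$ is the coefficient of $\zeta^n$ in $\beta_1F_1+\beta_2F_2$. This is eq. (4.9). $\square$

Eq. (4.9) agrees with eq. (3.4) for $n=3,4$ and with eq. (3.11) for $n=5$. For $\beta_2=0$ it agrees with the limit $\eta\to0$ of eq. (4.6).

### 4.4 With black hole background: $n$ strips

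We now show that (C) holds for every black hole with scale factor $P_1$. Theorem 1 then applies in full to the deconfined phase, at all $T$ and $\mu$.

Write $H=\Phi/g$ with $\Phi=(W-\sigma)^2/Q'^2$. Let $y=cz^2/8$ and $\Delta=y_h-y$, and denote $d/dy$ by a dot. Define

$$
\theta=1-\frac\sigma W,\qquad \nu=\frac{Q''}{Q'^2}=\frac{1-2y}{(1+2y)^2},\qquad \lambda=-\frac{\dot W}{W}=3+\frac{3}{2y}.
$$

Then $\Phi'=-2W^2\theta(3-\theta\nu)/|Q'|<0$. Both $\Phi$ and $g$ vanish at the horizon, so $g/\Phi$ is a weighted average of $g'/\Phi'$ over $(z,z_h)$. By (2.4), it suffices to show that $g'/\Phi'$ is increasing. We have

$$
\frac{g'}{\Phi'}=\frac{q\,|Q'|}{2W^3\theta(3-\theta\nu)},\qquad
\frac{d}{dy}\ln\frac{g'}{\Phi'}=\frac{\dot q}{q}-\frac{\dot\theta}{\theta}+\frac{\dot\theta\nu+\theta\dot\nu}{3-\theta\nu}+9+\frac4y+\frac{2}{1+2y}. \tag{4.10}
$$

We bound the first three terms in turn. Since $q\geq q_2(e^{-8y}-e^{-8y_h})$,

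$$
\frac{\dot q}{q}\geq-8-\frac{8}{e^{8\Delta}-1}.
$$

Next, $W/\sigma\leq e^{\lambda\Delta}$ because $\lambda$ is decreasing. The function $u/(e^u-1)$ has slope between $-1/2$ and $0$ for $u>0$. Hence

$$
-\frac{\dot\theta}{\theta}=\frac{\lambda}{W/\sigma-1}\geq\frac{\lambda}{e^{\lambda\Delta}-1}\geq\frac{3}{e^{3\Delta}-1}-\frac{3}{4y}\geq\frac{8}{e^{8\Delta}-1}-\frac{3}{4y}.
$$

Finally, $\dot\theta=-(1-\theta)\lambda$, $\lambda\nu\leq3/(2y)$, and $\dot\nu=(4y-6)/(1+2y)^3\geq-1/y$. As $3-\theta\nu\geq2$, the third term is at least $-3/(4y)$.

The derivative in eq. (4.10) is therefore at least $1+5/(2y)>0$, and (C) follows.

The length $x_*$ is now the solution of

$$
s(x_*)+\sigma x_*=\lim_{R\to\infty}\,[s(R)-\sigma R]. \tag{4.11}
$$

It is finite, because the disconnected surface bounds the right side. It is also the large $\ell$ asymptote of the two strip transition line studied in [9]. That asymptote, a property of the mutual information alone, fixes the boundary between regions II and III.

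## 5 Case II: the specious-confined/deconfined phases

The second scale factor of the model is

$$
P_2(z)=-\tfrac34\ln\big(1+\tfrac c9z^2\big)+\tfrac12\ln\big(1+\tfrac{5c}{16}z^3\big)-\tfrac34\ln\big(1+\tfrac c9z^4\big).
$$

Its small and large black holes are dual to the specious-confined and deconfined phases [5]. Parts (i) and (ii) of Theorem 1, the inequality $I^{[4]}\geq0$ and eq. (3.11) need only (A). They hold in both phases at all $T$ and $\mu$, and so does part (iii) when $n_0\leq6$.

At $\mu=0$ we can prove (C) for any scale factor with a real dilaton and

$$
Q''+7Q'^2\geq0 . \tag{5.1}
$$

Let $\tilde\Phi=(W-\sigma)^2e^{-2Q}$. By eqs. (2.2) and (2.4), it suffices that $\tilde\Phi/g$ be non-increasing. By the averaging argument of section 4.4, this follows if

$$
\frac{\tilde\Phi'}{g'}=\frac2q\,|Q'|e^{7Q}\,\theta(3-\theta)
$$

is non-increasing. At $\mu=0$, $q$ is constant. The factor $\theta(3-\theta)$ decreases with $z$, and $|Q'|e^{7Q}$ is non-increasing by eq. (5.1). This proves (C).

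To check eq. (5.1) for $P_2$, set $\varrho=-zQ'$. The function $e^{-Q}$ is convex and vanishes at $z=0$, so $\varrho\geq1$. The three logarithms in $P_2$ contribute at most $3/4$, $0$ and $3$ to $z\varrho'$. Thus

$$
z^2(Q''+7Q'^2)=\varrho-z\varrho'+7\varrho^2\geq8-\tfrac{15}{4}>0 .
$$

The full classification of Theorem 1 therefore holds in both phases at $\mu=0$, with $x_*$ given by eq. (4.11).

This also separates the specious-confined phase from the confined one. Since $\sigma>0$, every point of the diagonal $x=\ell>0$ has a neighbourhood in which all $I^{[n]}$ vanish. In the confined phase, some $I^{[n]}$ is non-zero at every point with $x<\ell<\ell_c$.

## 6 Conclusions

We have extended the study of the $n$-partite information in holographic QCD from numerical results at $n\leq4$ to analytic results for all $n$. For equal and equally spaced strips the sign rule always holds up to $n=4$. Given (C), it holds at every order exactly when no minimal surface bridges an omitted strip. Otherwise it fails at the first order where such a surface appears, or at the next one.

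In the confined phase, no connected piece of a minimal surface is longer than $\ell_c$. Chains of short pieces nevertheless produce an $n$-partite information that does not decay on the curves (4.7), and that grows as $2^{n/2}$ for adjacent strips with $\ell_c/3\leq\ell<\ell_c/2$. These statements hold at leading order in the large $N$ expansion, with $N\to\infty$ taken at fixed $n$.

Several questions remain open. We have not proved (C) for $P_2$ at non-zero chemical potential, so there we have established the failure of the sign rule only when $n_0\leq6$. In region III we have no closed form beyond order $n_0$ outside the ranges of Theorems 2 and 3. It would be interesting to find the growth rate of $I^{[n]}$ as $\ell/\ell_c\to0$, and to see how $1/N$ corrections broaden the resonances.
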